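\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{frontmatter}
\title{Exponentially Accurate Near-cloak by Tuned Lining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study regularized cloaking for the Helmholtz equation in $\R^N$, $N\ge2$, at a fixed frequency. With regularization parameter $\rho$, the FSH lining of Liu and Sun comes within $C\rho^N$ of perfect cloaking. We construct a passive isotropic lining, with parameters between constant multiples of $\rho^N$ and $1$, that comes within $\exp(-c\rho^{-N/2})$. The geometry is general and the passive contents are arbitrary. More generally, a range of parameters of ratio $K^2$ yields the error $e^{-cK}$, and this is optimal among spherically layered linings. In the plane, with parameters between $1/K$ and $K$, non-layered linings reach $\exp(-cK^{3/2})$, while no passive cloak does better than $\exp(-CK^3\log K)$. Our linings depend on the frequency, and we prove that this cannot be avoided.
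\end{abstract}
\end{frontmatter}

\section{Introduction}

A cloak is a layer of material that exterior measurements cannot tell apart from free space, whatever is placed inside it. Transformation optics produces perfect cloaks by blowing up a point to the region to be hidden. The idea goes back to Greenleaf, Lassas and Uhlmann \cite{GLU} in electrostatics, and to Pendry, Schurig and Smith \cite{PSS} and Leonhardt \cite{Leo} for waves. The resulting materials are singular. One therefore blows up a region of small size $\rho$ instead \cite{KSVW}, and asks how close to invisibility nonsingular materials can come.

For the Helmholtz equation the contents can resonate, and a lining has to be placed around them. The lossy lining of Kohn, Onofrei, Vogelius and Weinstein \cite{KOVW} gives the errors $|\ln\rho|^{-1}$ in two dimensions and $\rho$ in three. Liu and Sun \cite{LS} obtained $\rho^N$ in $\R^N$ with their FSH lining, a finite realization of a sound-hard layer. A broader theory of such linings is given in \cite{LLRU}.

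Higher powers of $\rho$ have been sought by cancelling scattering coefficients. Ammari, Kang, Lee and Lim \cite{AKLL2} showed that an S-vanishing structure of order $m$ around a perfectly sound-hard disc gives the error $o(\rho^{2m})$. They found such structures numerically for small $m$ and left their existence open. More is known for the conductivity equation. The analogous structures of \cite{AKLL1} exist to every order \cite{SD}, and they have been adapted to arbitrary contents \cite{HV}, to isotropic laminates \cite{GL} and to noncircular shapes \cite{DLT}. For that equation in the plane, Griesmaier and Vogelius \cite{GV} obtained exponentially small visibility by optimizing the blow-up map. At nonzero frequency their map makes the coefficient $q$ below exponentially small, and the monopole scattering of the contents still has to be screened. To our knowledge, the known rates for the Helmholtz equation with positive parameters and arbitrary contents are all polynomial in the material contrast.

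In this paper we keep the device of \cite{LS} and change only the lining. Theorem~\ref{thm:main} replaces $\rho^N$ by $\exp(-c\rho^{-N/2})$ in every dimension, without making the materials more degenerate than those of the FSH lining. We then ask for the best rate permitted by given material bounds. Theorem~\ref{thm:layer} shows that ours is the best for spherically layered linings. Theorem~\ref{thm:plane} shows that in the plane it can be beaten by breaking the symmetry, but only by a change in the exponent of the contrast. Thus the least contrast needed for visibility $\eps$ in the plane lies between two powers of $\log(1/\eps)$. Finally, Theorem~\ref{thm:band} shows that a frequency-independent cloak cannot essentially improve on \cite{LS} over any band. Bandwidth limitations of a different kind, for quasistatic cloaks, are proved in \cite{CM,CMW}.

Several classical ideas enter the construction. We use the reflectionless potentials of Kay and Moses \cite{KM}, parametrized by their Weyl functions as in \cite{Mar}, to make many partial waves decay at once. The monopole is stopped by a resonant oscillation of von Neumann--Wigner type. Absorption removes interior resonances, as in \cite{KOVW}, although here it is exponentially weak. Isotropy is obtained by homogenization, as in \cite{GKLU}. The planar results use Fano resonances \cite{Fano} and a device of Logunov, Malinnikova, Nadirashvili and Nazarov \cite{LMNN}.

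Section~2 describes the device and states the main theorem. Section~3 proves it, using a one-dimensional lemma that is established in Section~4. Section~5 treats sharpness. Section~6 discusses the dependence on frequency and the questions left open.

\section{Near-cloak with a tuned lining}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded smooth domain. Let $D\Subset\Omega$ be a smooth convex domain containing the origin, with $\Omega\setminus\overline D$ connected. We write $D_t=tD$ and $B_r=\{|x|<r\}$. We fix $\omega>0$ such that $\omega^2$ is not a Neumann eigenvalue of $-\Delta$ in $\Omega$. Constants $c,C$ depend only on $\Omega$, $D$ and $\omega$.

A medium $(\sigma,q)$ is \emph{passive} if $\sigma$ is real, symmetric, bounded and uniformly positive definite, and $q\in L^\infty$ satisfies $\Im q\ge0$. A solution with Neumann datum $\psi\in H^{-1/2}(\partial\Omega)$ is a function $u\in H^1(\Omega)$ such that
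\[
\cB(u,\xi):=\int_\Omega(\sigma\nabla u\cdot\nabla\xi-\omega^2qu\xi)\,dx=\langle\psi,\xi\rangle\qquad\text{for all }\xi\in H^1(\Omega).
\]
If solutions exist for all $\psi$ and their traces are unique, the Neumann-to-Dirichlet map is $\Lambda_{\sigma,q}\psi=u|_{\partial\Omega}$. For the free medium $(I,1)$ we write $u_0$ and $\Lambda_0$. We abbreviate $\|\psi\|=\|\psi\|_{H^{-1/2}(\partial\Omega)}$.

A \emph{cloak} is a passive medium in $\Omega\setminus\overline{D_{1/2}}$. Its \emph{visibility} is
\[
\cV=\sup\|\Lambda_{\sigma,q}-\Lambda_0\|_{\mathcal L(H^{-1/2}(\partial\Omega),H^{1/2}(\partial\Omega))},
\]
where the supremum is over all passive contents of $D_{1/2}$. We set $\cV=\infty$ if some content leaves $\Lambda_{\sigma,q}$ undefined. If $\psi$ is real, so is $u_0$, and the imaginary part of $\cB(u,\bar u)=\langle\psi,\bar u\rangle$ gives
\begin{equation}\label{absorb}
\omega^2\int_\Omega\Im q\,|u|^2\le\cV\|\psi\|^2 .
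\end{equation}

For an orientation-preserving bi-Lipschitz map $F$, the push-forward
\[
F_*(\sigma,q)=\Big(\frac{DF\,\sigma\,DF^T}{\det DF},\frac q{\det DF}\Big)\circ F^{-1}
\]
leaves $\cB$ invariant. Let $F_\rho:\overline\Omega\setminus D_\rho\to\overline\Omega\setminus D$ be any such map with $F_\rho(x)=x$ on $\partial\Omega$ and $F_\rho(x)=x/\rho$ on $\partial D_\rho$. The device consists of $(F_\rho)_*(I,1)$ in $\Omega\setminus\overline D$ and a \emph{lining} in
\[
\Sigma=D\setminus\overline{D_{1/2}} .
\]
In these physical coordinates the FSH lining is $\sigma=\gamma_0\rho^{N+\delta}I$, $q=(\alpha_0+i\beta_0)\rho^N$, with positive constants $\alpha_0,\beta_0,\gamma_0,\delta$. Theorem~2.1 of \cite{LS} states that it gives $\|\Lambda_{\sigma,q}-\Lambda_0\|\le C\rho^N$.

A rate in $\rho$ is meaningful only together with bounds on the materials, since a lining could otherwise contain a second, more singular blow-up. For $0<\lambda_-\le1\le\lambda_+$, let $\cM(\lambda_-,\lambda_+)$ be the class of passive media with
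\[
\lambda_-I\le\sigma\le\lambda_+I,\qquad \Re q\ge\lambda_-,\qquad |q|\le\lambda_+ .
\]
Put
\[
K=\sqrt{\lambda_+/\lambda_-},\qquad\Gamma=\sqrt{\lambda_+\lambda_-},
\]
so that $\lambda_\pm=\Gamma K^{\pm1}$ and $K^{-1}\le\Gamma\le K$. A medium is \emph{layered} if, with $r=|x|$ and $\theta=x/r$,
\[
\sigma=\sigma_r(r)\,\theta\otimes\theta+\sigma_\theta(r)(I-\theta\otimes\theta),\qquad q=q(r).
\]

\begin{thm}\label{thm:main}
There are $\rho_0,c,C_0>0$, depending only on $\Omega,D,\omega$, with the following property. If $0<\rho<\rho_0$, $\lambda_-\le\rho^N/C_0$ and $\lambda_+\ge C_0$, then there is a lining in $\cM(\lambda_-,\lambda_+)$ with scalar $\sigma$ for which
\begin{equation}\label{main}
\cV\le\exp\big(-c\sqrt{\lambda_+/\lambda_-}\big).
\end{equation}
In particular, there is such a lining in $\cM(\rho^N/C_0,C_0)$ with
\[
\|\Lambda_{\sigma,q}-\Lambda_0\|_{\mathcal L(H^{-1/2}(\partial\Omega),H^{1/2}(\partial\Omega))}\le\exp(-c\rho^{-N/2})
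\]
for every passive content. If $D$ is a ball centred at the origin, the lining may be taken layered instead of scalar.
\end{thm}

\section{Proof of the main result}

We design a lossless lining in which every free wave has an approximate continuation that dies out before reaching the contents. A small absorption then turns this into a bound on the visibility.

Call a lining with real $q$ \emph{$(\eps,G)$-admissible} if there is a linear map $\psi\mapsto\tilde u_\psi\in H^1(\Omega)$ such that $\tilde u_\psi=u_0\circ F_\rho^{-1}$ in $\Omega\setminus D$, $\tilde u_\psi=0$ in $D_{1/2}$, and
\begin{gather*}
\cB(\tilde u_\psi,\xi)=\langle\psi,\xi\rangle+\int_\Sigma g_\psi\xi\qquad\text{for all }\xi\in H^1(\Omega),\\
\|g_\psi\|_{L^2(\Sigma)}\le\eps\|\psi\|,\qquad\|\tilde u_\psi\|_{L^2(\Sigma)}\le G\|\psi\|.
\end{gather*}
This property does not involve the contents.

\begin{lem}\label{lem:loss}
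Add $i\eta$, where $\eta=\eps/(\omega^2G)$, to the coefficient $q$ of an $(\eps,G)$-admissible lining. Then $\cV\le6\eps G$.
\end{lem}

\begin{proof}
Fix a passive content and let $\cB$ now include the absorption. Then
\begin{equation}\label{source}
\cB(\tilde u_\psi,\xi)=\langle\psi,\xi\rangle+\int_\Sigma h_\psi\xi,\qquad h_\psi=g_\psi-i\omega^2\eta\tilde u_\psi,
\end{equation}
and $\|h_\psi\|_{L^2(\Sigma)}\le2\eps\|\psi\|$. Passivity gives
\begin{equation}\label{coerc}
\omega^2\eta\|z\|_{L^2(\Sigma)}^2\le|\cB(z,\bar z)|,\qquad z\in H^1(\Omega).
\end{equation}
If $\cB(z,\cdot)=0$, then $z=0$ in $\Sigma$, and \eqref{source} gives $\langle\psi,z\rangle=0$ for all $\psi$. Since $\cB$ is symmetric, the Fredholm alternative shows that solutions $u_\psi$ exist and have unique traces.

Applying \eqref{coerc} to $z=u_\psi-\tilde u_\psi$ gives $\|z\|_{L^2(\Sigma)}\le2G\|\psi\|$. Hence $\|u_\psi\|_{L^2(\Sigma)}\le3G\|\psi\|$. For a second datum $\psi'$, symmetry yields
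\[
\langle\psi',\Lambda_0\psi\rangle=\cB(\tilde u_\psi,u_{\psi'})=\langle\psi',\Lambda_{\sigma,q}\psi\rangle+\int_\Sigma h_\psi u_{\psi'} .
\]
The last integral is at most $6\eps G\|\psi\|\|\psi'\|$ in modulus.
\end{proof}

\begin{lem}\label{lem:iso}
Consider an $(\eps,G)$-admissible lining for which $\psi\mapsto\tilde u_\psi|_\Sigma\in H^1(\Sigma)$ is compact. Suppose that $(N+1)\lambda_-I\le\sigma\le\frac13\lambda_+I$, and that $\sigma$ is a constant scalar on each of the collars $D\setminus D_{3/4}$ and $D_{2/3}\setminus D_{1/2}$. Then $\sigma$ can be replaced by a scalar function with values in $[\lambda_-,\lambda_+]$ so that the lining is $(2\eps,2G)$-admissible.
\end{lem}

\begin{proof}
Let $h$ and $m$ be the harmonic and arithmetic means of $\lambda_\pm$. We use the Murat--Tartar characterization of two-phase composites \cite[Theorems 2.1.2 and 2.2.13]{All}: a symmetric field is an $H$-limit of scalar fields with values $\lambda_\pm$ if almost everywhere its eigenvalues $\sigma_i$ lie in $[h,m]$ and satisfy
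\[
\sum_i\frac1{|\sigma_i-\lambda_\pm|}\le\frac1{|h-\lambda_\pm|}+\frac{N-1}{|m-\lambda_\pm|}.
\]
These conditions follow from our hypothesis, because $h\le2\lambda_-$ and $m\ge\lambda_+/2$. As $H$-convergence is local, there are scalar $\sigma_k$ that $H$-converge to $\sigma$ in $\Sigma$ and equal $\sigma$ on the collars.

Let $z_k\in H^1_0(\Sigma)$ solve $\nabla\cdot\sigma_k\nabla(\tilde u_\psi+z_k)=\nabla\cdot\sigma\nabla\tilde u_\psi$. Then $z_k\rightharpoonup0$. The operators $\tilde u_\psi\mapsto z_k$ are uniformly bounded, so by compactness $z_k\to0$ in $L^2(\Sigma)$ uniformly for $\|\psi\|\le1$. In the collars $z_k$ is harmonic, so there the convergence holds in $C^1_{\rm loc}$.

Take $\zeta\in C_c^\infty(\Sigma)$ equal to $1$ near $\overline{D_{3/4}}\setminus D_{2/3}$. Replacing $\sigma$ by $\sigma_k$ and $\tilde u_\psi$ by $\tilde u_\psi+\zeta z_k$ changes $g_\psi$ by
\[
-\sigma(2\nabla\zeta\cdot\nabla z_k+z_k\Delta\zeta)-\omega^2q\zeta z_k ,
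\]
which tends to zero in $L^2(\Sigma)$ uniformly for $\|\psi\|\le1$.
\end{proof}

We next reduce the geometry to a spherical shell. Fix $r_0>0$ with $\overline{B_{3r_0}}\subset D_{3/4}$. Fix a bi-Lipschitz map $\Phi:D\to D$ that is the identity outside $D_{3/4}$ and maps $B_{r_0}$ onto $D_{2/3}$. A map that is piecewise linear on each ray from the origin will do, and it is radial if $D$ is a centred ball.

All our linings equal $(I,1)$ in $D_{2/3}\setminus D_{1/2}$. In $D\setminus D_{2/3}$ they are the push-forward by $\Phi$ of a \emph{reference medium} in $D\setminus B_{r_0}$. In $D\setminus B_{2r_0}$ the reference medium is $(\rho^{N-2}I,\rho^N)$, so that
\[
U(y)=u_0(\rho y)
\]
is a solution there and continues $u_0\circ F_\rho^{-1}$ across $\partial D$. In the remaining shell we write $y=r(s)\theta$, $0<s<S$, where $r(0)=2r_0$, $r'=-\varrho<0$ and $\int_0^S\varrho\,ds=r_0$. Given positive functions $a(s)$ and $b(s,\theta)$, the radial and tangential coefficients
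\begin{equation}\label{shell}
\sigma_r=a\varrho\,r^{1-N},\qquad\sigma_\theta=\frac a\varrho\,r^{3-N},\qquad q=\frac b{\omega^2\varrho}\,r^{1-N}
\end{equation}
define a medium whose bilinear form is
\[
\int_0^S\!\!\int_{\mathbb S^{N-1}}\big(a\,(\partial_su\,\partial_s\xi+\nabla_\theta u\cdot\nabla_\theta\xi)-bu\xi\big)\,d\theta\,ds .
\]

Let $\Pi_n$ be the projection onto spherical harmonics of degree $n$, let $\Pi_{>n}=I-\sum_{k\le n}\Pi_k$, and put $\mu_n=n(n+N-2)$. The function $e^{\omega x_{N+1}}u_0(x)$ is harmonic, so $|\partial^\alpha u_0|\le C^{|\alpha|+1}\alpha!\,\|\psi\|$ near the origin. Since $\Pi_{>n}$ annihilates polynomials of degree at most $n$, Taylor's formula gives
\begin{equation}\label{tail}
\|\Pi_{>n}u_0(t\,\cdot)\|_{L^2(\partial B_r)}+\|\partial_r\Pi_{>n}u_0(t\,\cdot)\|_{L^2(\partial B_r)}\le C(C_2t)^{n+1}\|\psi\|
\end{equation}
for $n\ge-1$, $r\le3r_0$ and small $t>0$, with a fixed constant $C_2$.

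The high harmonics are therefore negligible. The low ones are handled by the following lemma, which is proved in Section~4.

\begin{lem}\label{lem:ode}
There is $C_1=C_1(N)$ with the following property. Let $M\ge2$ be a power of two, $A\ge2$, and $\xi_0,\dots,\xi_M\in\R^2\setminus\{0\}$. Then there are a piecewise constant $\gamma$ and a piecewise smooth $V$ on an interval $[0,S]$ with
\begin{equation}\label{budget}
\frac1M\le\gamma\le1,\quad\frac12\le V\le C_1M^2,\quad M\le\int_0^S\Big(\frac1\gamma+\gamma V\Big)ds\le C_1AM,
\end{equation}
and intervals $I_n=(s_n-1,s_n)\subset[0,S]$ on which $\gamma$ is constant, such that for $0\le n\le M$ the solution of
\[
(\gamma v_n')'=\gamma(\mu_n-V)v_n,\qquad(v_n,\gamma v_n')(0)=\xi_n,
\]
satisfies
\[
|v_n|+|v_n'|\le e^{C_1M}|\xi_n|\ \text{ on }(0,s_n),\qquad|v_n|+|v_n'|\le e^{C_1M-AM/24}|\xi_n|\ \text{ on }I_n.
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
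We have $\Pi_nU(r\theta)=\varphi_n(r)Y_n(\theta)$, where $\varphi_n(r)=r^{1-N/2}J_{n-1+N/2}(\omega\rho r)$ and only $Y_n$ depends on $\psi$. Apply Lemma~\ref{lem:ode} with $A=48(C_1+1)$ and
\[
\xi_n=\big(\varphi_n(2r_0),\,-\Gamma^{-1}\rho^{N-2}(2r_0)^{N-1}\varphi_n'(2r_0)\big)\ne0 .
\]
In \eqref{shell} take $a=\Gamma\gamma$, $b=\Gamma\gamma V$, and $\varrho$ proportional to $\gamma^{-1}+\gamma V$. By \eqref{budget}, $\varrho\asymp(\gamma^{-1}+\gamma V)/M$, so
\[
\gamma\varrho\asymp\frac{1+\gamma^2V}M,\qquad\frac\gamma\varrho\asymp\frac M{\gamma^{-2}+V},\qquad\frac{\gamma V}\varrho\asymp\frac{MV}{\gamma^{-2}+V}.
\]
All three quantities lie in $[c/M,CM]$. Let $M$ be the largest power of two not exceeding $c_1K$, where $c_1$ is a small constant. For $C_0$ large, the whole lining then lies in $\cM((N+1)\lambda_-,\lambda_+/3)$. Note that $K\ge\rho^{-N/2}$, so $M$ is large when $\rho_0$ is small.

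Let $\chi\in C_c^\infty(B_{3r_0})$ be radial and equal to $1$ near $\overline{B_{2r_0}}$. Let $\chi_n(s)$ be translates of a fixed smooth function, equal to $1$ to the left of $I_n$ and to $0$ to its right. Define
\[
\widetilde U=\begin{cases}U-\chi\,\Pi_{>M}U&\text{in }D\setminus B_{2r_0},\\[1mm] \sum_{n\le M}\chi_n(s)v_n(s)Y_n(\theta)&\text{in }B_{2r_0}\setminus B_{r_0},\\[1mm] 0&\text{in }B_{r_0},\end{cases}
\]
and put $\tilde u_\psi=\widetilde U\circ\Phi^{-1}$ in $D$. By the choice of $\xi_n$, both $\widetilde U$ and its flux are continuous across $\partial B_{2r_0}$. The only sources come from the cut-offs. In the reference medium they are, up to sign,
\[
\rho^{N-2}(2\nabla\chi\cdot\nabla+\Delta\chi)\Pi_{>M}U\quad\text{and}\quad\frac{\Gamma\gamma}{\varrho\,r^{N-1}}\sum_{n\le M}(2\chi_n'v_n'+\chi_n''v_n)Y_n .
\]
We have $\Gamma\gamma/\varrho\le CK^2$. By \eqref{tail} with $n=-1$, we also have $\sum_n|\xi_n|^2\|Y_n\|_{L^2}^2\le CK^2\|\psi\|^2$. Hence the lining is $(\eps,G)$-admissible with
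\[
G=CKe^{C_1M},\qquad\eps=CK^3e^{C_1M-AM/24}+C(C_2\rho)^M .
\]
If $C_2\rho_0\le e^{-C_1-2}$, then $\eps G\le CK^4e^{-2M}$.

The map $\psi\mapsto\tilde u_\psi|_\Sigma$ is compact by interior regularity of $u_0$, so Lemma~\ref{lem:iso} makes $\sigma$ scalar. If $D$ is a centred ball and this step is omitted, the lining is layered. In either case we apply Lemma~\ref{lem:loss}. The added absorption is less than $1$, so the lining stays in $\cM(\lambda_-,\lambda_+)$. We obtain $\cV\le CK^4e^{-2M}\le e^{-M}$, which is \eqref{main}.
\end{proof}

\section{Some estimates on layered media}

In this section constants depend only on $N$. Put $\kappa_n=(\mu_n-\frac12)^{1/2}$ for $n\ge1$. Then
\[
n/\sqrt2\le\kappa_n\le Cn,\qquad\kappa_{n+1}-\kappa_n\ge1 .
\]
We first show that one potential can make $m$ modes decay, whatever their Cauchy data.

\begin{lem}\label{lem:soliton}
Let $\xi_1,\dots,\xi_m\in\R^2\setminus\{0\}$. There is a smooth $W$ on $[0,\infty)$ with $0\le W\le Cm^2$ and $\int_0^\infty W\le Cm^2$ such that:

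{\rm(i)} for $1\le n\le m$, the solution of $v''=(\kappa_n^2-W)v$ with $(v,v')(0)=\xi_n$ satisfies $|v|+|v'|\le C^me^{-\kappa_ns}|\xi_n|$;

{\rm(ii)} every solution of $v''=-(\frac12+W)v$ satisfies $|v|+|v'|\le C^m(|v(0)|+|v'(0)|)$.
\end{lem}

\begin{proof}
\emph{Step 1: a family of potentials.} For a real symmetric $m\times m$ matrix $T(s)$ and a vector $b(s)\in\R^m$, consider
\[
T'=-bb^T,\qquad b'=Tb .
\]
The matrix $T^2+bb^T$ is constant. We shall choose the initial data so that its norm is at most $Cm^2$. Then the solution is global and $\|T\|,|b|\le Cm$. The potential $W=2|b|^2=-2\operatorname{tr}T'$ has the two stated bounds.

Let $f(s,\kappa)=e^{-\kappa s}\det(\kappa-T(s))$ and $F(s,\kappa)=b^T(\kappa-T)^{-1}b$. For nonreal $\kappa$, differentiation gives
\[
f'/f=F-\kappa,\qquad F'=2\kappa F-2|b|^2-F^2 .
\]
Therefore $f''=(\kappa^2-W)f$, and by continuity this holds for all $\kappa\in\mathbb C$. Since $F\det(\kappa-T)=b^T\operatorname{adj}(\kappa-T)\,b$, we have
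\begin{equation}\label{fbound}
|f|+|f'|\le(Cm)^{m+1}e^{-s\Re\kappa}\qquad\text{for }|\kappa|\le\kappa_m .
\end{equation}

\emph{Step 2: matching the data.} Suppose first that $\xi_n=(\xi_{n,1},\xi_{n,2})$ with $\xi_{n,1}\ne0$ for every $n$. Put
\[
y_n=\kappa_n+\frac{\xi_{n,2}}{\xi_{n,1}},\qquad d_n=\frac1{4m(1+|y_n|)} .
\]
For $x$ in the cube $\prod_n[y_n-1,y_n+1]$ let
\[
t_n=\kappa_n-d_n\operatorname{sgn}x_n,\quad w_n=d_n|x_n|,\quad T(0)=\operatorname{diag}(t_n),\quad b(0)=(\sqrt{w_n})_n,
\]
with $\operatorname{sgn}0=1$. Then $w_n\le1/(4m)$ and $\|T(0)^2+b(0)b(0)^T\|\le Cm^2$. Also $|\kappa_n-t_j|\ge|n-j|/2$ for $j\ne n$. Moreover
\[
F(0,\kappa_n)=x_n+E_n(x),\qquad E_n(x)=\sum_{j\ne n}\frac{w_j}{\kappa_n-t_j},\qquad|E_n|\le\tfrac12 .
\]
The function $E_n$ is continuous, because $w_j$ vanishes where $t_j$ jumps. Brouwer's theorem gives a point with $x=y-E(x)$. For this point $F(0,\kappa_n)=y_n$, so the solution in (i) is $\xi_{n,1}f(s,\kappa_n)/f(0,\kappa_n)$. Now
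\[
|f(0,\kappa_n)|\ge d_n2^{1-m}(n-1)!\,(m-n)!\ge d_n4^{-m}(m-1)!
\]
and $|\xi_{n,1}|/d_n\le Cm^2|\xi_n|$. With \eqref{fbound} and Stirling's formula this proves (i).

For (ii), use the conjugate solutions $f(s,\pm i/\sqrt2)$. Since $\Im F(0,i/\sqrt2)\le0$, their Wronskian has modulus at least
\[
\sqrt2\,|f(0,i/\sqrt2)|^2\ge\prod_jt_j^2\ge(4^{-m}m!)^2 .
\]
Together with \eqref{fbound}, this bounds the transfer matrix by $C^m$.

If some $\xi_{n,1}$ vanish, approximate the data by data with nonzero first components. The pairs $(T(0),b(0))$ stay in a compact set, and all the estimates pass to the limit.
\end{proof}

The mode $n=1$ needs a length of order $M$ to decay by $e^{-M}$, while the potential for $M$ modes has integral up to order $M^2$. No single value of $\gamma$ makes both compatible with \eqref{budget}. We therefore remove the modes in dyadic groups.

\begin{proof}[Proof of Lemma~\ref{lem:ode}]
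Write $M=2^J$. For $j=0,\dots,J$ we place in succession a stage with parameters
\[
m_j=2^{-j}M,\qquad L_j=A2^j,\qquad\gamma_j=\min\{1,2^{3j/2}/M\}.
\]
Stage $j$ has length $L_j$. On it, $\gamma=\gamma_j$ and $V=\frac12+W_j$, where $W_j$ is given by Lemma~\ref{lem:soliton} for the Cauchy data of $v_1,\dots,v_{m_j}$ at the start of the stage.

At the initial point $|v_n|+|v_n'|\le2M|\xi_n|$. Since $\gamma_j$ is nondecreasing, this quantity does not increase at the interfaces. For $0\le n\le m_j$ it grows by at most $C^{m_j}$ in stage $j$, and $\sum m_j\le2M$. If $m_j/2<n\le m_j$, let $I_n$ be the last unit interval of stage $j$. There we gain the additional factor
\[
e^{-\kappa_n(L_j-1)}\le e^{-AM/8}.
\]
This treats $1\le n\le M$.

For $n=0$ we add a final stage of length $AM$ with $\gamma=1$. Write $v_0=R\cos\vartheta$ and $v_0'=-R\sin\vartheta$. The equation $v_0''=-Vv_0$ becomes
\[
\vartheta'=\sin^2\vartheta+V\cos^2\vartheta,\qquad R'/R=(V-1)\sin\vartheta\cos\vartheta .
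\]
Define $V=1-\frac12\sin2\vartheta$ by solving the resulting autonomous equation for $\vartheta$. Then $V$ and $\vartheta'$ lie in $[\frac12,\frac32]$, and $R'/R=-\frac14\sin^22\vartheta$. Over an interval of length $s$ we have $\int\sin^22\vartheta\ge(s-1)/6$. Hence $R$ is nonincreasing, and it has dropped by the factor $e^{-(AM-2)/24}$ on the last unit interval. We take this interval as $I_0$.

Finally,
\[
L_j/\gamma_j\le A(2^j+M2^{-j/2}),\qquad\gamma_j\int(\tfrac12+W_j)\le A2^j+CM2^{-j/2}.
\]
The sum over $j$ is at most $CAM$. The last stage contributes between $AM$ and $\frac52AM$. This proves \eqref{budget}.
\end{proof}

\section{Layered and planar cloaking devices and sharpness of the estimate}

All lower bounds below use the single content $(I,1+i)$. We begin by showing that, for layered linings, \eqref{main} is sharp up to the constant in the exponent.

\begin{thm}\label{thm:layer}
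Let $D=B_R$, $\rho<\rho_0$ and $\lambda_-\le\rho^N$. Every layered lining in $\cM(\lambda_-,\lambda_+)$ has $\cV\ge e^{-CK}$.
\end{thm}

\begin{proof}
We may assume that $\cV$ is small. Let $j$ and $y$ be real radial solutions of the free equation, with $j$ regular at the origin and $\int_{\partial\Omega}(j\partial_\nu y-y\partial_\nu j)=1$. Let $u$ be a solution with datum $\psi=\partial_\nu j$. Denote its spherical mean in $D$ by $h(r)$, and put $p=r^{N-1}\sigma_rh'$. Green's formula for $u\circ F_\rho$ and $y$ in $\Omega\setminus D_\rho$ gives
\[
|\mathbb S^{N-1}|\big((\rho R)^{N-1}y'(\rho R)h(R)-y(\rho R)p(R)\big)=1+O(\cV).
\]
Thus $|h(R)|+|p(R)|\ge c\rho^N\ge cK^{-2}$.

In the lining, $h'=r^{1-N}p/\sigma_r$ and $p'=-\omega^2r^{N-1}qh$. Hence $|h'|\le CK|p/\Gamma|$ and $|p'/\Gamma|\le CK|h|$. Gronwall's inequality yields $|h(R/2)|+|p(R/2)|\ge e^{-CK}$. In the content, $h$ is a multiple of a fixed function, so $\|u\|_{L^2(D_{1/2})}\ge e^{-CK}$. Now apply \eqref{absorb}.
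\end{proof}

It is natural to ask whether $e^{-CK}$ is a lower bound for all cloaks. In the plane it is not, but a bound of the same type holds.

\begin{thm}\label{thm:plane}
Let $N=2$.

{\rm(i)} If $\rho<\rho_0$ and $K\ge C_0\rho^{-2}$, there is a lining in $\cM(1/K,K)$ with scalar $\sigma$ for which $\cV\le\exp(-cK^{3/2})$.

{\rm(ii)} Every cloak in $\cM(\lambda_-,\lambda_+)$ with $K\ge2$ has $\cV\ge\exp(-CK^3\log K)$.
\end{thm}

In (ii) the cloak is any measurable medium in $\Omega\setminus\overline{D_{1/2}}$; it need not come from a blow-up. For fixed $F_\rho$ and large $K$, the whole device in (i) belongs to $\cM(1/K,K)$. So the two parts bound the same optimum.

\subsection{Proof of Theorem~\ref{thm:plane}(i)}

We stop each low harmonic by coupling it weakly to a trapped high harmonic. In this subsection $\theta$ is the polar angle, $M$ is a large integer and $m=\lfloor\sqrt M\rfloor$.

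Let $I=\{|s|\le t_0/M\}$ with $t_0=\arctan M$. A \emph{well} is the pair $(\gamma,V)$ equal to $(1/M,2M^2)$ on $I$ and to $(1,0)$ elsewhere. Put
\[
H=-\gamma^{-1}\partial_s\gamma\partial_s-V,\qquad\cA=H-\partial_\theta^2,
\]
and take norms in $L^2(\R\times\mathbb S^1;\gamma\,ds\,d\theta)$.

The essential spectrum of $H$ is $[0,\infty)$. An eigenvalue $-k^2<0$ satisfies $\alpha\tan(\alpha t_0)=k$ in the even case and $-\alpha\cot(\alpha t_0)=k$ in the odd case, where $\alpha=(2-k^2/M^2)^{1/2}$ and $0<\alpha t_0<3\pi/4$. The first equation has only the solution $k=M$, and the second forces $k\le\sqrt2$. Thus the only spectrum below $-2$ is the simple eigenvalue $-M^2$. Its eigenfunction $\phi$ equals $\cos Ms$ on $I$.

Suppose that $f$ is supported in $I\times\mathbb S^1$, contains only harmonics of degrees between $M-m$ and $4M$, and is orthogonal to $\phi e^{\pm iM\theta}$. Then $\cA v=f$ has a solution $v=\cA^{-1}f$ with the same harmonics and $\|v\|\le\|f\|$. Outside $I$, its component of degree $k$ decays exactly like $e^{-k|s|}$.

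\begin{lem}\label{lem:fano}
Let $0\le n\le m$, and let $y_n\not\equiv0$ be a real solution of $(H+n^2)y_n=0$. There are real functions $P,Q$, supported in $I\times\mathbb S^1$ and bounded by $M^C$, with the following property.

Let $0<\tau<1$ and $n\le k\le m$. Let $Y$ be a normalized harmonic of degree $k$. Let $y$ solve $(H+k^2)y=0$ with $|y(0)|+|y'(0)|=1$, and assume that $y$ is proportional to $y_n$ if $k=n$. Then there is $v=\chi yY+v^*$ such that, for $d\ge1$,
\begin{gather*}
\|(\cA-\tau P-\tau^2Q)v\|\le M^C\tau^2,\\
\|v^*\|\le M^C\tau^{-1},\qquad\|v^*\|_{H^1(|s|>d)}\le M^C\tau^{-1}e^{-Md/2}.
\end{gather*}
Here $\chi\equiv1$ if $k>n$. If $k=n$, then $\chi(s)$ equals $1$ to the left of $I$ and $0$ to its right.
\end{lem}

\begin{proof}
Normalize $y_n$ like $y$. Let $\chi$ pass from $1$ to $0$ on $|s|\le1/(2M)$, with $|\chi^{(j)}|\le CM^j$. Set
\[
p=\phi^{-1}(H+n^2)(\chi y_n),\qquad P=2p(s)\cos((M+n)\theta),\qquad Z=\phi(s)\cos M\theta .
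\]
Then $PZ=p\phi\,(\cos n\theta+\cos((2M+n)\theta))$. Hence
\[
v_0=\chi y_n\cos n\theta+\cA^{-1}\big(p\phi\cos((2M+n)\theta)\big)
\]
satisfies $\cA v_0=PZ$. Let $Q$ be the constant multiple of the indicator function of $I$ for which $Pv_0+QZ$ is orthogonal to $Z$; then $|Q|\le M^C$. The function $Pv_0+QZ$ contains only cosines of degrees $M$, $M+2n$ and $3M+2n$, so $v_1=\cA^{-1}(Pv_0+QZ)$ is defined. For $v=\tau^{-1}Z+v_0+\tau v_1$ we obtain
\[
(\cA-\tau P-\tau^2Q)v=-\tau^2(Pv_1+Qv_0)-\tau^3Qv_1 .
\]
This proves the claim for $Y$ proportional to $\cos n\theta$. Rotation by $2\pi/(M+n)$ preserves $P$ and $Q$. For $n\ge1$, the function $\sin n\theta$ is a combination of $\cos n\theta$ and its rotation, with coefficients $O(M)$. This settles the case $k=n$.

If $k>n$, then $PyY$ has degrees $M+n\pm k$, which differ from $M$. We take $v=yY+\tau\cA^{-1}(PyY)$.
\end{proof}

We now fill the shell, using $0<s<2M$ and $\tau=\exp(-M^{3/2}/20)$. On $(0,M)$ take $\gamma=1$ and $V=(2r_0\rho\omega)^2e^{-2s}$. There the function $u_0(2r_0\rho e^{-s+i\theta})$ solves
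\begin{equation}\label{cyl}
\partial_s(\gamma\partial_sv)+\gamma(\partial_\theta^2v+Vv)=0 .
\end{equation}
Divide $(M,2M)$ into $m+1$ cells of length $\ell=M/(m+1)$, numbered $0,\dots,m$, and put a well at the centre of each. Let $y_n$ be the continuation of $J_n(2r_0\rho\omega e^{-s})$ as a solution of the resulting radial equation of degree $n$. In cell $n$, add to $V$ the function $\tau P+\tau^2Q$ given by Lemma~\ref{lem:fano}.

To build an approximate solution of \eqref{cyl}, cut off the harmonics of degree greater than $m$ on $(M-1,M)$. Continue a harmonic of degree $k\le m$ by Lemma~\ref{lem:fano} through the cells $0,\dots,k$, and by zero afterwards. In each cell, cut off $v^*$ on the first and last unit intervals.

By \eqref{tail}, the Cauchy data of degree $k$ at $s=M$ are at most $C(Ce^{-M})^k\|\psi\|$. The radial equation amplifies them by at most $M^Ce^{k\ell}$ per cell, so they remain below $M^{Cm}\|\psi\|$. Consequently the approximate solution has norm at most $M^{Cm}\tau^{-1}\|\psi\|$. Its residual has norm at most
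\[
M^{Cm}\big(e^{-mM}+\tau^2+\tau^{-1}e^{-M^{3/2}/5}\big)\|\psi\|\le3M^{Cm}\tau^2\|\psi\| .
\]

It remains to obtain a lower bound on $q$. Let $(\gamma\beta')'=M^{-2}\beta$, with $\beta(0)=1$ and $\beta'(0)=0$. Since $\int\gamma^{-1}ds\asymp M$, Gronwall's inequality gives $1\le\beta\le C$. The substitution $u=v/\beta$ preserves the Cauchy data at $s=0$. It transforms \eqref{cyl} into the shell equation with
\[
a=\gamma\beta^2,\qquad b=\beta^2(\gamma V+M^{-2}),
\]
and it multiplies the residual by $\beta$. Take $\varrho$ proportional to $1/\gamma$. Then
\[
a\varrho\asymp1/M,\qquad a/\varrho\asymp M\gamma^2,\qquad b/\varrho\asymp M\gamma(\gamma V+M^{-2}),
\]
and all three lie in $[c/M,CM]$.

With $M=\lfloor c_1K\rfloor$, the lining lies in $\cM(3/K,K/3)$. It is $(\eps,G)$-admissible with $\eps=M^{Cm}\tau^2$ and $G=M^{Cm}\tau^{-1}$. Lemmas~\ref{lem:iso} and \ref{lem:loss} give $\cV\le M^{Cm}\tau\le\exp(-cK^{3/2})$. \qed

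\subsection{Proof of Theorem~\ref{thm:plane}(ii)}

Choose $R$ such that $\overline\Omega\subset B_{R/4}$ and $\omega^2$ is not a Dirichlet eigenvalue of $-\Delta$ in $B_R$. Choose $r_1$ with $\overline{B_{2r_1}}\subset D_{1/2}$. Extend the device, with content $(I,1+i)$, by $(I,1)$ outside $\Omega$. Put
\[
\mathfrak a(v,\xi)=\int_{B_R}(\sigma\nabla v\cdot\nabla\xi-\omega^2\Re q\,v\xi),\qquad h=\frac{c_0}{K\sqrt{\log K}},
\]
where $c_0$ is a small constant.

In the next lemma, the removal of the potential on the complement of a dense nodal set is taken from \cite{LMNN}. The last step is a Gelfond-type estimate, as in \cite{NPS}.

\begin{lem}\label{lem:growth}
Let $v\in H^1(B_R)\cap C(\overline{B_R})$ be real, with $\mathfrak a(v,\xi)=0$ for all $\xi\in H_0^1(B_R)$. Suppose that $v$ vanishes on $h\mathbb Z^2\cap B_R$ and has at most $2d$ zeros on $\partial B_R$, where $d\ge1$. Then
\[
\sup_{B_{R/2}}|v|\le e^{CKd}\sup_{B_{r_1}}|v| .
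\]
\end{lem}

\begin{proof}
\emph{Step 1: a Poincar\'e inequality.} Let $O=\{x\in B_R:v(x)\ne0\}$. No circle of radius at most $h$ centred on $h\mathbb Z^2$ lies in $O$. Otherwise we may assume that $v>0$ on it. The form $\mathfrak a$ is coercive on $H_0^1$ of the enclosed disc, so $v\ge0$ in that disc. Harnack's inequality then gives $v>0$ at the centre, a contradiction.

Integrating along these circles, and using also the Faber--Krahn inequality, we get
\[
\|\varphi\|_{L^2}^2\le C\min\{h^2,|\{\varphi\ne0\}|\}\,\|\nabla\varphi\|_{L^2}^2,\qquad\varphi\in H_0^1(O).
\]

\emph{Step 2: removing the potential.} Let $w=\mathcal Gf\in H_0^1(O)$ solve $-\nabla\cdot\sigma\nabla w=f$ with $|f|\le1$, and let $\mu(t)=|\{w>t\}|$. Testing with $(w-t)_+$ gives
\[
t'\mu(t+t')\le\|(w-t)_+\|_{L^1}\le C\lambda_-^{-1}\mu(t)\min\{h^2,\mu(t)\},\qquad t,t'\ge0 .
\]
So $\mu$ is halved when $t$ increases by $2C\lambda_-^{-1}\min\{h^2,\mu(t)\}$. Summing these increments, and arguing likewise for $-w$, we obtain
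\[
\|\mathcal G\|_{L^\infty\to L^\infty}\le C\lambda_-^{-1}h^2\log(1/h)\le(4\omega^2\lambda_+)^{-1}
\]
for small $c_0$. A Neumann series therefore gives $\phi=1+\mathcal G(\omega^2\Re q\,\phi)$ with $\frac23\le\phi\le\frac43$, where $\phi=1$ outside $O$.

Let $f=v/\phi$. For $\xi\in C_c^\infty(B_R)$ we have $v\xi\in H_0^1(O)$, and hence
\[
\int\phi^2\sigma\nabla f\cdot\nabla\xi=\mathfrak a(v,\phi\xi)-\mathfrak a(\phi,v\xi)=0 .
\]

\emph{Step 3: reduction to a harmonic function.} Rescale $B_R$ to the unit disc. The eigenvalues of $\phi^2\sigma/\Gamma$ lie in $[1/(3K),3K]$. Thus $f$ and its stream function form a $3K$-quasiregular map. By the Stoilow factorization \cite[Chapters 5 and 16]{AIM}, $f=\hat f\circ\Xi$, where $\hat f$ is bounded and harmonic and $\Xi$ is a $3K$-quasiconformal self-map of the disc fixing $0$.

By Mori's theorem \cite[Chapter III]{Ahl}, $\Xi$ extends to a homeomorphism of the closed disc and $|\Xi^{-1}z-\Xi^{-1}z'|\le16|z-z'|^{1/(3K)}$. Put $t=(r_1/(32R))^{3K}$. Then the image of the original $B_{r_1}$ contains $\{|z|\le t\}$, and the image of $B_{R/2}$ lies in $\{|z|\le1-t\}$. Normalize $\sup_{|z|\le t}|\hat f|=1$. It suffices to show that $|\hat f|\le t^{-Cd}$ on $|z|=1-t$.

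\emph{Step 4: counting signs.} The boundary values of $\hat f$ change sign at $2k\le2d$ points $z_j$. For a suitable unimodular $\zeta$, put $p(z)=\zeta\prod_j(z-z_j)$. Then $z^{-k}p$ is real on the unit circle and $z^{-k}p\hat f\ge0$ there almost everywhere.

Let $g$ be holomorphic with $\Re g=\hat f$ and $\Im g(0)=0$. It belongs to the Hardy space $H^2$, and its $j$th Taylor coefficient is at most $2t^{-j}$ in modulus. Write $z^{-k}pg=\sum_{j\ge-k}a_jz^j$. Then $|a_j|\le2(4/t)^k$ for $j\le0$. The function
\[
\Psi=z^{-k}pg-\sum_{j<0}(a_jz^j-\bar a_jz^{-j})
\]
is in $H^2$. The subtracted sum is purely imaginary on the circle, so $\Re\Psi\ge0$. The Herglotz representation gives $|\Psi|\le3|a_0|/t$ on $|z|=1-t$. On that circle $|p|\ge t^{2k}$, and therefore $|g|\le t^{-Cd}$.
\end{proof}

We now produce a solution to which the lemma applies. Assume that $\cV\le1$. Let $u_0$ range over the real span $X_d$ of $J_n(\omega r)\cos n\theta$ and $J_n(\omega r)\sin n\theta$, $n\le d$. This space has dimension $2d+1$. Put $\psi=\partial_\nu u_0$ on $\partial\Omega$. The Dirichlet problem in $B_R$, applied to a cut-off of $u_0$, shows that
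\begin{equation}\label{annulus}
\|\psi\|\le C\|u_0\|_{L^2(B_{R/2}\setminus B_{R/4})}.
\end{equation}

Choose solutions $u$ of the device depending linearly on $u_0$. Let $E:H^{1/2}(\partial\Omega)\to H^1(B_R\setminus\overline\Omega)$ be a fixed extension operator with zero trace on $\partial B_R$. Set $w=\Re u$ in $\Omega$ and $w=u_0+E(\Re u-u_0)$ outside. For $\xi\in H_0^1(B_R)$,
\[
\mathfrak a(w,\xi)=-\omega^2\int_\Omega\Im q\,\Im u\,\xi+\int_{B_R\setminus\Omega}\big(\nabla(w-u_0)\cdot\nabla\xi-\omega^2(w-u_0)\xi\big).
\]
By \eqref{absorb} and $\lambda_+\le K^2$, this functional has norm at most $CK\sqrt{\cV}\|\psi\|$.

By min--max, $\mathfrak a$ has at most $CK^2$ Dirichlet eigenvalues not exceeding $1$. On the orthogonal complement of their eigenfunctions, $\mathfrak a(\xi,\xi)\ge cK^{-2}\|\xi\|_{H^1}^2$. Impose on $u_0$ the linear conditions that $\mathfrak a(w,\cdot)$ annihilates these eigenfunctions. Then there is an exact solution $v$, linear in $u_0$, with
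\[
v-w\in H_0^1(B_R),\qquad\|v-w\|_{H^1}\le CK^3\sqrt{\cV}\|\psi\| .
\]
By elliptic regularity $v$ is continuous on $\overline{B_R}$. Impose also $v=0$ on $h\mathbb Z^2\cap B_R$. Altogether there are at most $CK^2\log K$ conditions. For some $d\le CK^2\log K$ they are therefore satisfied by a nonzero $u_0\in X_d$.

On $\partial B_R$, $v=u_0$ is a nonzero trigonometric polynomial of degree at most $d$, so it has at most $2d$ zeros. Normalize the norm on the right of \eqref{annulus} to be $1$. By \eqref{absorb} and interior estimates in the content,
\[
\sup_{B_{r_1}}|v|\le CK^3\sqrt{\cV},\qquad\|v\|_{L^2(B_{R/2}\setminus B_{R/4})}\ge1-CK^3\sqrt{\cV}.
\]
Lemma~\ref{lem:growth} now gives $\cV\ge\exp(-CK^3\log K)$. \qed

\section{Discussion}

The FSH lining does not depend on $\omega$, whereas ours are tuned to it. The following theorem shows that any substantial improvement requires such tuning. It holds in every dimension and for every measurable cloak.

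\begin{thm}\label{thm:band}
Let $J\subset(0,\infty)$ be a compact interval of positive length containing no Neumann eigenvalue of $-\Delta$ in $\Omega$. There are $C,\lambda_0>0$, depending only on $\Omega,D,J$, such that every frequency-independent cloak in $\cM(\lambda_-,\lambda_+)$ with $\lambda_-\le\lambda_0$ satisfies
\[
\sup_{\omega^2\in J}\cV(\omega)\ge\lambda_-^{\,1+C/\log\log(1/\lambda_-)} .
\]
\end{thm}

\begin{proof}
Call the supremum $\eps$ and assume that $\eps\le1$. Use the content $(I,1+i)$. The form $\cB$ depends analytically on $z=\omega^2$ and is coercive at $z=-1$. By the analytic Fredholm theorem it is invertible for all $z\in J$ outside a finite set.

For these $z$ let $u_0^z=\cos(\sqrt z\,x_1)$ and $\psi^z=\partial_\nu u_0^z$. Let $u^z$ be the corresponding solution, and put $e^z=(u^z-u_0^z)|_{\partial\Omega}$. Then $\|e^z\|_{H^{1/2}}\le C\eps$ and $\int\Im q\,|u^z|^2\le C\eps$. Define
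\[
\Theta(z,z')=\int_\Omega\sigma\nabla u^z\cdot\nabla\overline{u^{z'}}-\int_\Omega\nabla u_0^z\cdot\nabla u_0^{z'} .
\]
Test the equation for $u^z$ with $z'\overline{u^{z'}}$, test the conjugate equation for $u^{z'}$ with $zu^z$, and subtract. Doing the same for the free medium, we find
\[
(z'-z)\Theta(z,z')=2izz'\int_\Omega\Im q\,u^z\overline{u^{z'}}+z'\langle\psi^z,\overline{e^{z'}}\rangle-z\langle\psi^{z'},e^z\rangle .
\]
Each term on the right is a Hilbert space pairing of a function of $z$ with a function of $z'$, and the product of their norms is at most $C\eps$.

Let $a\in L^2(J)$ be real and vanish near the exceptional points. Put $w=\int_Ja(z)u^z\,dz$ and $w_0=\int_Ja(z)u_0^z\,dz$. The $L^2$ boundedness of the Hilbert transform on Hilbert-space-valued functions gives
\[
\int\sigma\nabla w\cdot\nabla\bar w-\int|\nabla w_0|^2=\iint a(z)a(z')\Theta(z,z')\,dz\,dz'\le C\eps\|a\|_{L^2}^2 .
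\]
Also $\|w\|_{L^2(D_{1/2})}^2+\|w-w_0\|_{L^2(\partial\Omega)}^2\le C\eps\|a\|_{L^2}^2$. The Poincar\'e and trace inequalities now yield
\begin{equation}\label{bandineq}
\|w_0\|_{L^2(\partial\Omega)}^2\le C\lambda_-^{-1}\big(\|\nabla w_0\|_{L^2(\Omega)}^2+\eps\|a\|_{L^2}^2\big).
\end{equation}
By density, \eqref{bandineq} holds for every real $a\in L^2(J)$.

Polynomials $P$ of degree less than $p$ satisfy $|P(0)|\le C^p\|P\|_{L^2(J)}$. Hence there is $a$ with $\|a\|_{L^2}\le C^p$ and $\int_JaP=P(0)$ for all such $P$. Expanding the cosine gives $\|w_0-1\|_{C^1(\overline\Omega)}\le C^p/p!$. Take
\[
p=\lceil2\log(1/\lambda_-)/\log\log(1/\lambda_-)\rceil .
\]
Then $C^p/p!\le\lambda_-$ for small $\lambda_-$, and \eqref{bandineq} gives $\eps\ge c\lambda_-C^{-2p}$.
\end{proof}

In particular, a frequency-independent cloak in $\cM(c\rho^{N+\delta},\lambda_+)$ cannot have visibility below $\rho^{N+\delta+o(1)}$ throughout a band, however large $\lambda_+$ is. Since $\delta>0$ is arbitrary in \cite{LS}, the rate $\rho^N$ obtained there is essentially the best possible without tuning. This does not conflict with \cite{AKLL2}, where the core is perfectly sound-hard.

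Two questions remain open. In the plane, the exponent of $K$ in $\log(1/\cV)$ for the best cloak in $\cM(1/K,K)$ lies between $3/2$ and $3$, and we have not determined it. For $N\ge3$, our lower bound at a single frequency covers only layered linings. For rough coefficients in these dimensions unique continuation fails \cite{Mil}, and a recent preprint \cite{OAI} shows that uniqueness in the scalar Calder\'on problem fails for $N=3$. We do not know whether a uniformly elliptic medium can be a perfect cloak in this setting.

\end{document}
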